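\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\M}{\mathscr M}
\newcommand{\Dom}{\mathscr H}
\newcommand{\HH}{\mathsf H}
\newcommand{\hh}{\mathsf h}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\sbin}{\mathsf s}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Stability for the logarithmic Sobolev inequality on Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

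\begin{document}
\maketitle

\begin{abstract}
We prove that the deficit in Wu's logarithmic Sobolev inequality controls the distance to the Poisson laws, for all densities and with explicit, dimension-free constants. We also find the optimal constant in the limit of small deficits and the optimal tail condition for an improved inequality.
\end{abstract}

\noindent{\small\emph{Keywords:} modified logarithmic Sobolev inequality, Poisson process, stability, entropy, thinning, Cox process. \emph{2020 MSC:} Primary 39B62; Secondary 60G55, 60E15, 94A17.}

\section{Introduction}

\subsection{Main results}

Let $\lambda\neq0$ be a $\sigma$-finite measure on a standard Borel space $\X$. We fix sets $B_k\uparrow\X$ of finite measure and call $\Omega$ the space of point configurations on $\X$ which are finite on each $B_k$. Configurations are identified with counting measures, and $\omega+x$ is $\omega$ with one more point at $x$. If $\rho\ge0$ is integrable on each $B_k$, then $\pi_\rho$ denotes the law of the Poisson process with intensity $\rho\,\lambda$, and $\pi:=\pi_1$. Set
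\[
\varphi(a|b):=a\log\frac ab-a+b\,,
\]
with $\varphi(0|b)=b$ and $\varphi(a|0)=+\infty$ if $a>0$. The \emph{logarithmic Sobolev inequality} of L.~Wu~\cite[Theorem~1.1]{Wu} states that every probability density $F$ with respect to $\pi$ satisfies
\begin{equation}\label{W}\tag{W}
\E[F]:=\int_\Omega F\log F\,d\pi\le\I[F]:=\iint_{\Omega\times\X}\varphi\big(F(\omega+x)\,|\,F(\omega)\big)\,d\pi(\omega)\,d\lambda(x)\,.
\end{equation}
The case $F\ge0$ follows from the case $F>0$ because $\varphi(a+\varepsilon|b+\varepsilon)\le\varphi(a|b)$. If $\X$ has $d$ points, then $\pi$ is a product of Poisson distributions on $\N^d$.

We write $\Dom$ for the set of probability densities with $\I[F]<\infty$, and $\delta[F]:=\I[F]-\E[F]$ for the \emph{deficit}. It vanishes on
\[
\M:=\Big\{G_\rho:=\frac{d\pi_\rho}{d\pi}\,:\,\Phi(\rho)<\infty\Big\}\quad\mbox{where}\quad\Phi(\rho):=\int_\X\varphi(\rho|1)\,d\lambda\,.
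\]
The \emph{stability problem} asks for a lower bound on $\delta[F]$ by a distance from $F$ to $\M$. It was raised on $\N$ by S.~Aryan, P.~L\'opez-Rivera and Y.~Shenfeld in~\cite{ALS}. We solve it on any Poisson space. Let
\[
\dd[F]^2:=\inf_{c\in\R,\;G\in\M}\big\|\sqrt F-c\,\sqrt G\big\|_{\mathrm L^2(\pi)}^2=1-\sup_{G\in\M}\Big(\int_\Omega\sqrt{F\,G}\,d\pi\Big)^2\,.
\]

\begin{theorem}\label{Thm:Main}
For any $F\in\Dom$ and any $\alpha\in(0,1)$,
\begin{equation}\label{Renyi}
\sup_{G\in\M}\int_\Omega F^\alpha\,G^{1-\alpha}\,d\pi\ge e^{-\delta[F]}\,.
\end{equation}
In particular,
\begin{equation}\label{Global}
\delta[F]\ge\frac12\,\log\frac1{1-\dd[F]^2}\ge\frac12\,\dd[F]^2\,.
\end{equation}
Moreover, there is a universal constant $C$ such that, whenever $0<\delta[F]<1$,
\begin{equation}\label{Local}
\dd[F]^2\le\delta[F]\,\bigg(1+\frac C{\sqrt{\log(1/\delta[F])}}\bigg)\,.
\end{equation}
\end{theorem}

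On every space $(\X,\lambda)$, the exponent $2$ in~\eqref{Global} and the leading constant $1$ in~\eqref{Local} are optimal. The best constant in the global bound of $\dd[F]^2$ by $\delta[F]$ is thus known within a factor $2$; we do not determine it. In~\eqref{Renyi}, $\delta[F]$ cannot be replaced by $c\,\delta[F]$ with $c<\alpha$. This inequality bounds every R\'enyi divergence of order $\alpha<1$ from $F$ to $\M$. At the order $\alpha=1$, that is, in relative entropy, stability is false.

The obstruction comes from mixtures of Poisson laws, also known as \emph{Cox laws}. Our second result shows that there is no other one. Let $\HH$ be the relative entropy. A \emph{decomposition} of a probability measure $\mu$ is a random probability measure $\mu_U$, indexed by a random variable $U$ with values in a standard Borel space, such that $\Ex\,\mu_U=\mu$.

\begin{theorem}\label{Thm:Cox}
Let $F\in\Dom$ and $\mu=F\,\pi$. For any $\varepsilon>0$, there is a decomposition of $\mu$ such that
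\begin{equation}\label{Decomp}
\Ex\,\HH(\mu_U|\mu)\le\delta[F]\quad\mbox{and}\quad\Ex\,\HH(\mu_U|\pi_{\rho_U})\le\delta[F]+\varepsilon\,,
\end{equation}
where $\rho_U\,\lambda$ is the intensity of $\mu_U$. In particular, $\delta[F]\ge\inf\HH(\mu|Q)$, where $Q$ ranges over the Cox laws.
\end{theorem}

In each of the two bounds of~\eqref{Decomp}, the factor $1$ in front of $\delta[F]$ is optimal.

One can also ask for a better constant in~\eqref{W} under a constraint. We call \emph{test function} a bounded measurable function on $\X$ which vanishes outside some $B_k$. A law $\mu$ is \emph{$K$-sub-Poissonian} if, with $\omega(f):=\int_\X f\,d\omega$,
\begin{equation}\label{SubP}
\log\int_\Omega e^{\omega(f)}\,d\mu\le\frac1K\int_\X\big(e^{Kf}-1\big)\,d\lambda\quad\mbox{for all test functions }f\,.
\end{equation}
This condition gets weaker as $K$ increases. It implies that $\mu$ is \emph{centred}, in the sense that its intensity is $\lambda$.

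\begin{theorem}\label{Thm:Improved}
Let $K\ge1$. If $F\in\Dom$ and $F\,\pi$ is $K$-sub-Poissonian, then
\[
\I[F]\ge\Big(1+\frac1K\Big)\,\E[F]\,.
\]
\end{theorem}

The constant is optimal if $K=1$, and for $K\ge2$ it cannot exceed $1+1/(K-1)$. On any space, a centred density in $\mathrm L^2(\pi)$ satisfies~\eqref{SubP} with $K=16\,\|F\|_{\mathrm L^2(\pi)}$. For centred laws on $\N$, a bound on the moment of $(k!)^\theta$ for some $\theta>0$ is enough, while no moment of the form $e^{o(k\log k)}$ yields an improved constant.

\medskip The proofs rest on a dynamics which is run for a finite time. We colour the points at random with $n$ colours, and we resample the colours one after the other, each given all the others. After $n$ steps every point has been renewed and the law is still $\mu$. Conditionally on the initial configuration $U$, the final one has a mean entropy of at most $\I[F]$. Its intensity alone accounts for at least $\E[F]-\I[F]/n$ of that entropy. Hence the conditional law is Poisson up to an error of about $\delta[F]$, and going back from it to $\mu$ costs at most $\delta[F]$ again.

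\medskip Earlier work is discussed below. Section~\ref{Sec:Prelim} contains the tools, and the examples behind our claims of optimality. Theorems~\ref{Thm:Main} and~\ref{Thm:Cox} are proved in Section~\ref{Sec:Proof}. Section~\ref{Sec:More} deals with Theorem~\ref{Thm:Improved} and tail conditions, and ends with a stability estimate for the decay of the entropy under thinning.

\subsection{A short review of earlier work}

The Poisson distribution does not satisfy the usual logarithmic Sobolev inequality. Modified inequalities were found by S.~Bobkov and M.~Ledoux in~\cite{BL}, and the sharp form~\eqref{W} in~\cite{Wu}. See~\cite{Chafai} for other entropies and~\cite{CW} for a recent extension to ultra-log-concave reference measures. The behaviour of the entropy under thinning on $\N$ is studied in~\cite{HJK,Yu}.

The closest work to ours is~\cite{ALS}. Using the Poisson--F\"ollmer process of B.~Klartag and J.~Lehec~\cite{KL}, its authors give a new proof of~\eqref{W} on $\N$, identify the optimizers and bound the deficit from below under convexity assumptions on $F$. We know of no earlier estimate of a distance to $\M$ which holds for all densities, even on $\N$.

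Much more is known for the Gaussian measure. The counterpart of the bound of $\dd[F]^2$ in~\eqref{Global}, with a dimension-free constant, is due to J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss~\cite{DEFFL}. It comes with a constructive version of the theorem of G.~Bianchi and H.~Egnell~\cite{BE}, and relies on Euclidean symmetries which are not available here. R.~Eldan, J.~Lehec and Y.~Shenfeld~\cite{ELS} showed that mixtures of optimizers obstruct stability in Wasserstein distance, and that the deficit should be compared with a distance to such mixtures. Theorem~\ref{Thm:Cox} adopts their point of view. Improved Gaussian inequalities for centred densities were obtained in~\cite{FIL} under a Poincar\'e inequality and in~\cite{BDS} under a Gaussian tail condition.

Several ideas in our proofs have been used elsewhere. Once the points are coloured, $\delta[F]$ dominates the \emph{dual total correlation} of the colours, in the sense of T.~S.~Han~\cite{Han}. T.~Austin~\cite{Austin} proved that a small dual total correlation makes a measure a mixture, with small mutual information, of measures which are close to products in a transport distance. Our dynamics is one sweep of the Gibbs sampler of~\cite{GG}. The dual form of~\eqref{SubP} is a Poisson version of the \emph{entropic independence} of~\cite{AJKPV}, and the duality is that of~\cite{BG}. Apart from~\eqref{W}, the proofs only use standard facts on Poisson processes and relative entropy.

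\section{Preliminary facts, the thinning flow and some examples}\label{Sec:Prelim}

\subsection{Entropy and Hellinger distance}

The relative entropy is jointly convex and decreases under measurable maps. It satisfies the \emph{entropy inequality} $\int f\,d\nu\le\HH(\nu|\mu)+\log\int e^f\,d\mu$. For any decomposition of $\mu$,
\begin{equation}\label{Chain}
\Ex\,\HH(\mu_U|\pi)=\HH(\mu|\pi)+\Ex\,\HH(\mu_U|\mu)\,.
\end{equation}
Let $\hh(\nu,\nu')$ be the $\mathrm L^2$ distance between the square roots of the densities of $\nu$ and $\nu'$, and $\|\nu-\nu'\|$ the $\mathrm L^1$ distance between the densities. Then $\hh^2\le\HH$ and $\|\nu-\nu'\|\le2\,\hh(\nu,\nu')$. Also, $\dd[F]\le\hh(F\pi,\pi_\rho)$ if $\Phi(\rho)<\infty$.

We recall three facts on Poisson laws, for which we refer to~\cite{LP,Leskela}. The first one is \emph{Mecke's formula}: for any measurable $f\ge0$,
\[
\int_\Omega\int_\X f(\omega,x)\,d\omega(x)\,d\pi_\rho(\omega)=\iint_{\Omega\times\X}f(\omega+x,x)\,\rho(x)\,d\pi_\rho(\omega)\,d\lambda(x)\,.
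\]
The second one is that
\begin{equation}\label{Hell}
\HH(\pi_\rho|\pi)=\Phi(\rho)\,,\quad\hh(\pi_\rho,\pi_\sigma)^2=2-2\,e^{-\DD(\rho,\sigma)/2}\quad\mbox{with}\quad\DD(\rho,\sigma):=\int_\X\big(\sqrt\rho-\sqrt\sigma\big)^2\,d\lambda\,.
\end{equation}
The third one is the chaos expansion. If $w\ge-1$ and $s:=\int_\X w^2\,\sigma\,d\lambda<\infty$, then
\begin{equation}\label{Chaos}
\pi_{(1+w)\,\sigma}=\big(1+I_\sigma(w)+R_w\big)\,\pi_\sigma\quad\mbox{with}\quad\|R_w\|_{\mathrm L^2(\pi_\sigma)}^2=e^s-1-s\,,
\end{equation}
where the compensated integral $I_\sigma(w)=\int_\X w\,(d\omega-\sigma\,d\lambda)$ is a linear isometry from $\mathrm L^2(\sigma\lambda)$ into $\mathrm L^2(\pi_\sigma)$.

Mecke's formula shows that $G_\rho(\omega+x)=\rho(x)\,G_\rho(\omega)$ a.e., so that $\I[G_\rho]=\Phi(\rho)$ and $\delta=0$ on $\M$. It also shows that a law $\nu=V\pi$ has intensity $\rho_\nu\,\lambda$, where
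\begin{equation}\label{Intensity}
\rho_\nu(x)=\int_\Omega V(\omega+x)\,d\pi(\omega)\,.
\end{equation}
The next lemma is the Pythagorean identity for the exponential family $\M$.

\begin{lemma}\label{Lem:Pyth}
If $\HH(\nu|\pi)<\infty$, then $\rho_\nu$ is integrable on each $B_k$ and
\[
\HH(\nu|\pi)=\HH(\nu|\pi_{\rho_\nu})+\Phi(\rho_\nu)\,.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_\nu$. The entropy inequality gives $\int_{B_k}\rho\,d\lambda\le\HH(\nu|\pi)+(e-1)\,\lambda(B_k)$. If $\X=B_k$, then
\[
\log G_\rho(\omega)=\omega(\log\rho)+\int_\X(1-\rho)\,d\lambda\,.
\]
The negative part of this function is $\nu$-integrable, and $\int\log G_\rho\,d\nu=\Phi(\rho)$. The identity follows by integrating $\log V=\log(V/G_\rho)+\log G_\rho$ against $\nu$. In general, we apply it to the restrictions of the processes to $B_k$. The $\sigma$-fields of these restrictions increase and generate that of $\Omega$, so each of the three terms increases to its value on $\X$.
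\end{proof}

\subsection{The thinning flow}\label{Sec:Thin}

Let $F$ be a probability density with $\E[F]<\infty$, and $\mu=F\pi$. For $t\in[0,1]$, let
\[
F_t(\omega):=\int_\Omega F(\omega+\omega')\,d\pi_{1-t}(\omega')\,.
\]
If each point of a sample of $\mu$ is kept independently with probability $t$, the result has law $\mu_t:=F_t\,\pi_t$. The quantities $F_t(\omega)$ and $F_t(\omega+x)$ are finite $\pi_t\otimes\lambda$-a.e., since their integrals in $\omega$ are $1$ and $\rho_\mu(x)$. We define
\[
\mathsf e(t):=\HH(\mu_t|\pi_t)\quad\mbox{and}\quad\mathsf g(t):=\iint_{\Omega\times\X}\varphi\big(F_t(\omega+x)\,|\,F_t(\omega)\big)\,d\pi_t\,d\lambda\,.
\]
Then $0=\mathsf e(0)\le\mathsf e(t)\le\mathsf e(1)=\E[F]$ and $\mathsf g(1)=\I[F]$. The following estimate is an integrated form of the entropy representation of~\cite{KL,ALS}.

\begin{lemma}\label{Lem:Flow}
If $0\le s<t\le1$, then
\[
(t-s)\,\mathsf g(s)\le\mathsf e(t)-\mathsf e(s)\le(t-s)\,\mathsf g(t)\,.
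\]
In particular, $\mathsf g$ is nondecreasing and $\mathsf e$ is convex.
\end{lemma}

\begin{proof}
The function $f_\omega:=F_t(\omega+\cdot)$ has integral $F_s(\omega)$ with respect to $\pi_{t-s}$. Hence
\[
\mathsf e(t)-\mathsf e(s)=\int_\Omega S(\omega)\,d\pi_s(\omega)\quad\mbox{where}\quad S(\omega):=\int_\Omega f_\omega\log\frac{f_\omega}{F_s(\omega)}\,d\pi_{t-s}\,.
\]
We take $(t-s)\,\lambda$ as the reference measure. If $F_s(\omega)>0$, the law with density $f_\omega/F_s(\omega)$ has relative intensity $F_s(\omega+x)/F_s(\omega)$ by~\eqref{Intensity}. For $\pi_s$-a.e.\ such $\omega$, Lemma~\ref{Lem:Pyth} and~\eqref{W} give
\[
\int_\X\varphi\big(F_s(\omega+x)\,|\,F_s(\omega)\big)\,d\lambda\le\frac{S(\omega)}{t-s}\le\iint_{\Omega\times\X}\varphi\big(f_\omega(\omega'+x)\,|\,f_\omega(\omega')\big)\,d\pi_{t-s}(\omega')\,d\lambda\,.
\]
If $F_s(\omega)=0$, then $f_\omega=0$ a.e., and the three terms vanish by Mecke's formula. It remains to integrate with respect to $\pi_s$.
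\end{proof}

\subsection{Examples and optimality}\label{Sec:Examples}

Fix a set $B=B_k$ with $\ell:=\lambda(B)>0$, and let $\Poi_a$ be the Poisson distribution of mean $a\ge0$. To a law $p$ on $\N$ we associate the density $F(\omega)=p(k)/\Poi_\ell(k)$, where $k=\omega(B)$. Then
\[
\E[F]=\HH(p|\Poi_\ell)\quad\mbox{and}\quad\I[F]=\sum_{k\ge0}\varphi\big((k+1)\,p(k+1)\,|\,\ell\,p(k)\big)\,.
\]
If $m$ is the mean of $p$, both quantities depend on $\ell$ only through the additive term $\ell-m\log\ell$. Thus $\delta[F]$ does not depend on $\ell$. By Jensen's inequality, $\int F^\alpha G_\rho^{1-\alpha}\,d\pi\le\sum_kp(k)^\alpha\,\Poi_a(k)^{1-\alpha}$ with $a=\int_B\rho\,d\lambda$, and equality holds if $\rho$ is constant on $B$ and equal to $1$ elsewhere. Similarly, $\HH(F\pi|Q)$ is at least the relative entropy of $p$ with respect to the law of $\omega(B)$ under $Q$. It is therefore enough to give examples on $\N$.

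For a mixture $F=(1-\varepsilon)\,F^0+\varepsilon\,F^1$, let $\sbin(\varepsilon):=-\,\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. From $F\ge(1-\varepsilon)\,F^0$, $F\ge\varepsilon\,F^1$ and the convexity of $\I$, we get
\begin{equation}\label{Mix}
\E[F]\ge(1-\varepsilon)\,\E[F^0]+\varepsilon\,\E[F^1]-\sbin(\varepsilon)\,,\quad\delta[F]\le(1-\varepsilon)\,\delta[F^0]+\varepsilon\,\delta[F^1]+\sbin(\varepsilon)\,.
\end{equation}

\subsubsection{Bernoulli laws}\label{Sec:Bernoulli}

Let $p(0)=1-m$ and $p(1)=m$, with $m\to0$. Direct computations give
\[
\delta[F]=-\log(1-m)-m\sim\tfrac12\,m^2\quad\mbox{and}\quad\HH(p|\Poi_m)=(1-m)\log(1-m)+m\sim\tfrac12\,m^2\,,
\]
as well as
\[
\dd[F]^2=\min_{a\ge0}\Big(1-e^{-a}\,(1+a)+e^{-a}\big(\sqrt{a\,(1-m)}-\sqrt m\,\big)^2\Big)\,.
\]
The choice $a=m/(1-m)$ shows that the minimum is $O(m^2)$. A minimizer must then satisfy $a\to0$ and $\sqrt a=\sqrt m+O(m)$, so that $\dd[F]^2\sim m^2/2\sim\delta[F]$. This proves the optimality of the exponent in~\eqref{Global} and of the leading constant in~\eqref{Local}.

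If $q=\Ex\,\Poi_a$ for a random $a\ge0$, the concavity of the logarithm gives
\[
\HH(p|\Poi_m)-\HH(p|q)\le\log\sum_kp(k)\,\frac{q(k)}{\Poi_m(k)}=\log\Ex\big[e^{m-a}\,(1+a-m)\big]\le0\,.
\]
Hence the relative entropy of $p$ with respect to any Cox law is at least $(1-o(1))\,\delta[F]$, and the factor $1$ in the second bound of~\eqref{Decomp} is optimal. Finally, if $\X$ is a point of mass $m$, then $p$ is $1$-sub-Poissonian and $\I[F]/\E[F]\to2$. Theorem~\ref{Thm:Improved} is thus optimal for $K=1$.

\subsubsection{Mixtures of two Poisson laws}

Let $p=\frac12\,(\Poi_0+\Poi_b)$. By~\eqref{Mix}, $\delta[F]\le\log2$, while
\[
\sum_kp(k)^\alpha\,\Poi_a(k)^{1-\alpha}\le2^{-\alpha}\Big(e^{-(1-\alpha)\,a}+e^{b^\alpha a^{1-\alpha}-\alpha\,b-(1-\alpha)\,a}\Big)\,.
\]
Both exponentials are at most $1$. As $b\to\infty$, the first one tends to $0$ uniformly in $a\ge\sqrt b$, and the second one uniformly in $a\le\sqrt b$. So~\eqref{Renyi} can hold with $c\,\delta[F]$ in place of $\delta[F]$ only if $c\ge\alpha$.

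If~\eqref{Decomp} were true with factors $\kappa_1$ and $\kappa_2$ in front of $\delta[F]$, then Lemma~\ref{Lem:Back} below would allow $c=\alpha\,\kappa_1+(1-\alpha)\,\kappa_2$. Letting $\alpha\to1$, we find that $\kappa_1\ge1$.

Next let $p=(1-\varepsilon)\,\Poi_0+\varepsilon\,\Poi_b$. By~\eqref{Mix}, $\delta[F]\le\sbin(\varepsilon)$ and, for any $a>0$,
\[
\HH(p|\Poi_a)\ge(1-\varepsilon)\,a+\varepsilon\,\varphi(b|a)-\sbin(\varepsilon)\ge\varepsilon\,b\,\log(1/\varepsilon)-\sbin(\varepsilon)\,.
\]
With $b=1/\varepsilon\to\infty$, the deficit tends to $0$ and the relative entropy to $\M$ tends to $+\infty$.

\section{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Cox}}\label{Sec:Proof}

We proceed in three steps:
\begin{enumerate}
\item the renewal of all points, which yields the decomposition of Theorem~\ref{Thm:Cox},
\item an estimate showing that a mixture of nearby Poisson laws is Poisson to a higher order, which is needed only for~\eqref{Local},
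\item the return from the components of the decomposition to the initial density.
\end{enumerate}

\subsection{Renewing the configuration}

\begin{proof}[Proof of Theorem~\ref{Thm:Cox}]
Choose an integer $n\ge2$ such that $\I[F]\le n\,\varepsilon$. On $\Omega^n$, consider
\[
P:=\pi_{1/n}^{\otimes n}\quad\mbox{and}\quad d\hat\mu(z):=F(z_1+\dots+z_n)\,dP(z)\,.
\]
The measure $P$ is the Poisson law on $\X\times\{1,\dots,n\}$ whose intensity is the product of $\lambda$ with the uniform probability. The sum of the coordinates maps $P$ to $\pi$ and $\hat\mu$ to $\mu$. Under $\hat\mu$, the conditional density of $z_i$ given the other coordinates, with respect to $\pi_{1/n}$, is
\[
k_i(z):=\frac{F(z_1+\dots+z_n)}{F_{1-1/n}\big(\sum_{j\neq i}z_j\big)}\,.
\]
We set $k_i=1$ where the denominator is $0$ or $+\infty$.

Let $Z^0=U=(U_1,\dots,U_n)$ have law $\hat\mu$. For $i=1,\dots,n$, we obtain $Z^i$ from $Z^{i-1}$ by replacing its $i$-th coordinate with a new one, $X_i$, drawn according to $k_i$. Each step preserves $\hat\mu$, so that
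\begin{equation}\label{Stationary}
Z^i=(X_1,\dots,X_i,U_{i+1},\dots,U_n)\quad\mbox{has law }\hat\mu\mbox{ for every }i\,.
\end{equation}
Let $\hat\mu_U$ be the conditional law of $X=Z^n$ given $U$. It is a decomposition of $\hat\mu$.

\smallskip\noindent\emph{Step 1: the entropy of $\hat\mu_U$.} The density of $\hat\mu_U$ with respect to $P$, evaluated at $X$, is $\prod_ik_i(Z^i)$. By~\eqref{Stationary} and Lemma~\ref{Lem:Flow},
\begin{equation}\label{Upper}
\Ex\,\HH(\hat\mu_U|P)=\sum_{i=1}^n\Ex\log k_i(Z^i)=n\,\Big(\mathsf e(1)-\mathsf e\big(1-\tfrac1n\big)\Big)\le\I[F]\,.
\end{equation}

\smallskip\noindent\emph{Step 2: the intensity of $\hat\mu_U$.} Let $\rho_U^i\,\lambda/n$ be the intensity of $X_i$ given $U$. By~\eqref{Intensity}, $\rho_u^i(x)$ can be taken measurable in $(u,x)$. Fix $i$, set $t=1-i/n$, and write $z_>:=(z_{i+1},\dots,z_n)$ and $S(z):=z_{i+1}+\dots+z_n$. For any measurable $f\ge0$, we deduce from~\eqref{Stationary} and from Mecke's formula in the variable $z_i$ that
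\begin{align*}
\Ex\int_\X f(U_>,x)\,\rho_U^i(x)\,d\lambda&=n\,\Ex\int_\X f(U_>,x)\,dX_i(x)\\
&=n\int_{\Omega^n}F(z_1+\dots+z_n)\int_\X f(z_>,x)\,dz_i(x)\,dP\\
&=\int_{\Omega^n}\int_\X f(z_>,x)\,F_t\big(S(z)+x\big)\,d\lambda\,dP\,.
\end{align*}
The law of $U_>$ has density $F_t(S(z))$. It follows that $F_t(S(z)+x)=0$ a.e.\ on the set where $F_t(S(z))=0$, and that
\[
\Ex\big[\rho_U^i(x)\,\big|\,U_>\big]=\frac{F_t\big(S(U)+x\big)}{F_t\big(S(U)\big)}
\]
almost surely, for $\lambda$-a.e.\ $x$. Under $P$, the law of $S(z)$ is $\pi_t$. Since $\varphi(\cdot|1)$ is convex and $b\,\varphi(a/b\,|1)=\varphi(a|b)$, Jensen's inequality gives $\Ex\,\Phi(\rho_U^i)\ge\mathsf g(1-i/n)$. We sum over $i$ and use Lemma~\ref{Lem:Flow} on each interval $[(j-1)/n,j/n]$ to get
\begin{equation}\label{Lower}
\frac1n\sum_{i=1}^n\Ex\,\Phi(\rho_U^i)\ge\frac1n\sum_{j=0}^{n-1}\mathsf g\big(\tfrac jn\big)\ge\frac1n\sum_{j=1}^n\mathsf g\big(\tfrac jn\big)-\frac{\I[F]}n\ge\E[F]-\varepsilon\,.
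\end{equation}

\smallskip\noindent\emph{Step 3: removing the colours.} Let $P_U:=\bigotimes_i\pi_{\rho_U^i/n}$. By Lemma~\ref{Lem:Pyth} on $\X\times\{1,\dots,n\}$,~\eqref{Upper} and~\eqref{Lower},
\[
\Ex\,\HH(\hat\mu_U|P_U)=\Ex\,\HH(\hat\mu_U|P)-\frac1n\sum_{i=1}^n\Ex\,\Phi(\rho_U^i)\le\delta[F]+\varepsilon\,.
\]
Since $\HH(\hat\mu|P)=\E[F]$, we also obtain from~\eqref{Chain} and~\eqref{Upper} that $\Ex\,\HH(\hat\mu_U|\hat\mu)\le\delta[F]$. Let $\mu_U$ be the image of $\hat\mu_U$ by the sum of the coordinates. Its intensity is $\rho_U\,\lambda$ with $\rho_U=\frac1n\sum_i\rho_U^i$, and the image of $P_U$ is $\pi_{\rho_U}$. Both relative entropies decrease under this map, which proves~\eqref{Decomp}. Finally, by joint convexity, $\HH(\mu|\Ex\,\pi_{\rho_U})\le\delta[F]+\varepsilon$.
\end{proof}

If $\delta[F]=0$, then $\mu_U=\mu$ almost surely and $\HH(\mu|\pi_{\rho_\mu})\le\varepsilon$ for all $\varepsilon>0$. Thus $\M$ is exactly the set of optimizers of~\eqref{W}.

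\subsection{Mixtures of nearby Poisson laws}

In the rest of this section, $C$ and the constants implied by $O(\cdot)$ are universal.

\begin{lemma}\label{Lem:Nearby}
Let $\eta\in(0,1]$ and $\Phi(\sigma)<\infty$. Let $\rho_U$ be a random function such that $\Ex\,\Phi(\rho_U)<\infty$ and $\DD(\rho_U,\sigma)\le\eta$ almost surely. Then $\bar\rho:=\Ex\,\rho_U$ satisfies $\Phi(\bar\rho)<\infty$ and
\[
\hh\big(\Ex\,\pi_{\rho_U},\pi_{\bar\rho}\big)^2\le C\,\eta^{3/2}\,.
\]
\end{lemma}

\begin{proof}
By convexity, $\Phi(\bar\rho)<\infty$ and $\DD(\bar\rho,\sigma)\le\eta$. Let $\mathcal K$ be the convex set of the pairs $(w,b)$ such that
\[
-1\le w\le3\,,\quad\int_\X w^2\,\sigma\,d\lambda\le9\,\eta\,,\quad b\ge0\,,\quad\int_\X b\,d\lambda\le4\,\eta\,.
\]
Define $b_U:=(\rho_U-4\,\sigma)_+$, and $w_U$ by $(1+w_U)\,\sigma=\min\{\rho_U,4\,\sigma\}$, with $w_U=0$ where $\sigma=0$. Pointwise, we have $w_U^2\,\sigma\le9\,(\sqrt{\rho_U}-\sqrt\sigma)^2$ and $b_U\le4\,(\sqrt{\rho_U}-\sqrt\sigma)^2$. Hence $\rho_U=(1+w_U)\,\sigma+b_U$ with $(w_U,b_U)\in\mathcal K$.

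Take any $(w,b)\in\mathcal K$, and set $a=(1+w)\,\sigma$ and $m=\int_\X b\,d\lambda$. Then $\pi_{a+b}=\pi_a*\pi_b$. Let $\beta_b$ be the signed measure on $\Omega$ which gives mass $-\,m$ to the empty configuration, coincides with $b\,\lambda$ on one-point configurations, and vanishes elsewhere. It is linear in $b$, and
\[
\|\beta_b\|=2\,m\,,\quad\|\pi_b-\pi_0-\beta_b\|=2\,m\,(1-e^{-m})\le2\,m^2\,.
\]
By~\eqref{Hell}, $\|\pi_a-\pi_\sigma\|\le2\,\DD(a,\sigma)^{1/2}\le6\sqrt\eta$. Therefore $\|\pi_{a+b}-\pi_a-\pi_\sigma*\beta_b\|\le C\,\eta^{3/2}$, and~\eqref{Chaos} shows that
\[
\pi_{a+b}=\Big[\big(1+I_\sigma(w)\big)\,\pi_\sigma+\pi_\sigma*\beta_b\Big]+R_w\,\pi_\sigma+O\big(\eta^{3/2}\big)
\]
in total variation, with $\|R_w\|_{\mathrm L^2(\pi_\sigma)}\le C\,\eta$.

The bracket is affine in $(w,b)$. It cancels when we average this expansion at $(w_U,b_U)$ and subtract the expansion at $(\Ex\,w_U,\Ex\,b_U)\in\mathcal K$. If $p$, $q$ and $g$ are the densities of $\Ex\,\pi_{\rho_U}$, $\pi_{\bar\rho}$ and $\pi_\sigma$ with respect to $\pi$, we are left with
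\[
p-q=r+R\,g\,,\quad\|r\|_{\mathrm L^1(\pi)}\le C\,\eta^{3/2}\,,\quad\|R\|_{\mathrm L^2(\pi_\sigma)}\le C\,\eta\,.
\]
We use $(\sqrt p-\sqrt q)^2\le\min\{|p-q|,(p-q)^2/q\}$. Where $|r|\ge|R|\,g$, this is at most $2\,|r|$. Elsewhere $|p-q|\le2\,|R|\,g$. The minimum is then at most $16\,R^2\,g$ if $q\ge g/4$, and at most $2\,|R|\,g\le4\,|R|\,\sqrt g\,(\sqrt g-\sqrt q)$ if $q<g/4$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega\big(\sqrt p-\sqrt q\big)^2\,d\pi\le2\,\|r\|_{\mathrm L^1(\pi)}+16\,\|R\|_{\mathrm L^2(\pi_\sigma)}^2+4\,\|R\|_{\mathrm L^2(\pi_\sigma)}\,\hh(\pi_\sigma,\pi_{\bar\rho})\,.
\]
We conclude with $\hh(\pi_\sigma,\pi_{\bar\rho})\le\sqrt\eta$.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{Lem:Back}
Let $\mu=F\pi$ with $\E[F]<\infty$. If a decomposition of $\mu$ satisfies $\Ex\,\HH(\mu_U|\mu)\le A$ and $\Ex\,\HH(\mu_U|\pi_{\rho_U})\le B$, then for any $\alpha\in(0,1)$,
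\[
\sup_{G\in\M}\int_\Omega F^\alpha\,G^{1-\alpha}\,d\pi\ge e^{-\alpha\,A-(1-\alpha)\,B}\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{Chain} and Lemma~\ref{Lem:Pyth}, $\Ex\,\Phi(\rho_U)<\infty$. We can therefore pick $u$ such that $G:=G_{\rho_u}\in\M$ and $\alpha\,\HH(\mu_u|\mu)+(1-\alpha)\,\HH(\mu_u|\pi_{\rho_u})\le\alpha\,A+(1-\alpha)\,B$. With $V=d\mu_u/d\pi$, Jensen's inequality gives
\[
\int_\Omega F^\alpha\,G^{1-\alpha}\,d\pi\ge\int_\Omega\Big(\frac FV\Big)^\alpha\Big(\frac GV\Big)^{1-\alpha}d\mu_u\ge e^{-\alpha\,\HH(\mu_u|\mu)-(1-\alpha)\,\HH(\mu_u|\pi_{\rho_u})}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Inequality~\eqref{Renyi} follows from Theorem~\ref{Thm:Cox} and Lemma~\ref{Lem:Back} as $\varepsilon\to0$, and~\eqref{Global} is the case $\alpha=1/2$.

In view of~\eqref{Global}, it is enough to prove~\eqref{Local} when $\delta:=\delta[F]$ is smaller than a universal constant. We apply Theorem~\ref{Thm:Cox} with $\varepsilon=\delta^2$. We say that $u$ is \emph{good} if $\Phi(\rho_u)<\infty$ and
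\[
\HH(\mu_u|\mu)+\HH(\mu_u|\pi_{\rho_u})\le\delta^{3/4}\,.
\]
By Markov's inequality, the probability $\tau$ that $U$ is not good is at most $3\,\delta^{1/4}$. Let $\mu'$ and $Q'$ be the conditional expectations of $\mu_U$ and $\pi_{\rho_U}$ given that $U$ is good. We go from $\mu$ to $\M$ through $\mu'$ and $Q'$.

\smallskip\noindent\emph{From $\mu$ to $\mu'$.} If $\tau=0$, then $\mu'=\mu$. Otherwise, write $\mu=(1-\tau)\,\mu'+\tau\,\mu''$ and let $r:=\tau\,d\mu''/d\mu\in[0,1]$. By convexity of the entropy,
\[
\int_\Omega\varphi(r|\tau)\,d\mu=\tau\,\HH(\mu''|\mu)\le\Ex\,\HH(\mu_U|\mu)\le\delta\,.
\]
The quotient
\[
\frac{\varphi(r|\tau)}{(r-\tau)^2}=\int_0^1\frac{1-s}{\tau+s\,(r-\tau)}\,ds
\]
decreases in $r$, so it is at least $\varphi(1|\tau)/(1-\tau)^2$ on $[0,1]$. Since $d\mu'/d\mu=(1-r)/(1-\tau)$ and $\varphi(1|\tau)\ge\log(1/\tau)-1$, we obtain
\[
\hh(\mu,\mu')^2\le\int_\Omega\frac{(r-\tau)^2}{(1-\tau)^2}\,d\mu\le\frac\delta{\varphi(1|\tau)}\le\frac{C\,\delta}{\log(1/\delta)}\,.
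\]

\smallskip\noindent\emph{From $\mu'$ to $Q'$.} By joint convexity,
\[
\hh(\mu',Q')^2\le\HH(\mu'|Q')\le\frac{\delta+\delta^2}{1-\tau}\le\delta\,\big(1+C\,\delta^{1/4}\big)\,.
\]

\smallskip\noindent\emph{From $Q'$ to $\M$.} If $u$ is good, the triangle inequality through $\mu_u$ gives $\hh(\pi_{\rho_u},\mu)^2\le2\,\delta^{3/4}$. Fix a good $u_0$ and let $\sigma=\rho_{u_0}$. For every good $u$ we have $\hh(\pi_{\rho_u},\pi_\sigma)^2\le8\,\delta^{3/4}$, hence $\DD(\rho_u,\sigma)\le16\,\delta^{3/4}$ by~\eqref{Hell}. Lemma~\ref{Lem:Nearby} provides $\bar\rho$ with $\Phi(\bar\rho)<\infty$ and $\hh(Q',\pi_{\bar\rho})^2\le C\,\delta^{9/8}$.

\smallskip Adding the three distances, we find that
\[
\dd[F]\le\hh(\mu,\pi_{\bar\rho})\le\sqrt\delta\,\bigg(1+\frac C{\sqrt{\log(1/\delta)}}+C\,\delta^{1/16}\bigg)\,,
\]
which implies~\eqref{Local}.
\end{proof}

\section{Sub-Poissonian laws, tails and thinning}\label{Sec:More}

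\subsection{The improved inequality}

\begin{proof}[Proof of Theorem~\ref{Thm:Improved}]
Let $\mu=F\pi$ and let $\nu$ be a law with $\HH(\nu|\pi)<\infty$. The entropy inequality and~\eqref{SubP} show that, for any test function $g=Kf$,
\[
\int_\X\big(g\,\rho_\nu-e^g+1\big)\,d\lambda\le K\,\HH(\nu|\mu)\,.
\]
Let $g$ be $\log\rho_\nu$ truncated to $[-k,k]$ on $B_k$, and $0$ outside $B_k$. The integrand is nonnegative and increases to $\varphi(\rho_\nu|1)$ as $k\to\infty$. Hence $\Phi(\rho_\nu)\le K\,\HH(\nu|\mu)$. For the decomposition of Theorem~\ref{Thm:Cox}, we infer from~\eqref{Chain} and Lemma~\ref{Lem:Pyth} that
\begin{align*}
\E[F]&=\Ex\,\HH(\mu_U|\pi_{\rho_U})+\Ex\,\Phi(\rho_U)-\Ex\,\HH(\mu_U|\mu)\\
&\le\delta[F]+\varepsilon+(K-1)\,\Ex\,\HH(\mu_U|\mu)\le K\,\delta[F]+\varepsilon\,.
\end{align*}
The result follows as $\varepsilon\to0$.
\end{proof}

Let us show that, for $K\ge2$, the factor $K$ in $\E[F]\le K\,\delta[F]$ cannot be replaced by a number smaller than $K-1$. For large $b$, let
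\[
p=(1-\varepsilon)\,\Poi_b+\varepsilon\,\Poi_0\quad\mbox{with}\quad\varepsilon=b^{-2}\,e^{-b/K}\,,
\]
and let $\X$ be a point of mass $\ell=(1-\varepsilon)\,b$. With $v=e^f-1$, the left-hand side of~\eqref{SubP} is $L(v):=\log\big(\varepsilon+(1-\varepsilon)\,e^{bv}\big)$. The right-hand side is at least $-\,\ell/K$, and at least its value for $K=2$, which is $\ell\,(v+v^2/2)$. If $b\,v\le-\,b/K-1$, then $L(v)\le-\,b/K\le-\,\ell/K$. Otherwise,
\[
L(v)\le\ell\,v+\varepsilon\,\big(e^{-bv}-1+b\,v\big)\le\ell\,v+\tfrac12\,\varepsilon\,b^2\,v^2\,e^{b/K+1}\le\ell\,\big(v+\tfrac12\,v^2\big)\,.
\]
So $p$ is $K$-sub-Poissonian. By~\eqref{Mix}, $\delta[F]\le\sbin(\varepsilon)$ and $\E[F]\ge\varepsilon\,\ell-\sbin(\varepsilon)$. Since $\sbin(\varepsilon)\sim\varepsilon\,b/K$, we get $\liminf_{b\to\infty}\E[F]/\delta[F]\ge K-1$.

\subsection{Integrability and tail conditions}

\begin{lemma}\label{Lem:Criterion}
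Let $c\ge1$ and $q\ge0$. Assume that, for every test function $v$ with $\inf v>-1$,
\[
\log\int_\Omega\prod_{x\in\omega}\big(1+v(x)\big)\,d\mu\le\int_\X\Big(v+c\,v^2\,(1+v_+)^q\Big)\,d\lambda\,.
\]
Then $\mu$ is $K$-sub-Poissonian with $K=16\,c+2\,q$.
\end{lemma}

\begin{proof}
Given a test function $f$, it is enough to find a test function $v$ such that $1+v\ge e^f$ and $v+c\,v^2\,(1+v_+)^q\le(e^{Kf}-1)/K$. We rely on
\[
T(v):=\frac{(1+v)^K-1}K-v=(K-1)\,v^2\int_0^1(1-s)\,(1+s\,v)^{K-2}\,ds\,.
\]
Where $f\ge0$, take $v=e^f-1$. Keeping only $s\ge1/2$ in the integral, we get
\[
T(v)\ge\tfrac18\,(K-1)\,v^2\,(1+v)^{(K-2)/2}\ge c\,v^2\,(1+v)^q\,.
\]
Where $f<0$, let $v\in[-2/K,0]$ solve $v+c\,v^2=(e^{Kf}-1)/K$, which is possible since $K\ge4\,c$. From $(1-2/K)^{K-2}\ge e^{-2}$ we get $T(v)\ge\frac12\,e^{-2}\,(K-1)\,v^2\ge c\,v^2$, that is, $(1+v)^K\ge e^{Kf}$.
\end{proof}

\begin{corollary}\label{Cor:Tails}
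Let $F\in\Dom$ be such that $\mu=F\pi$ is centred. Then $\I[F]\ge(1+1/K)\,\E[F]$ in each of the following cases:
\begin{enumerate}
\item[(i)] $F\in\mathrm L^2(\pi)$ and $K=16\,\|F\|_{\mathrm L^2(\pi)}$,
\item[(ii)] $\pi=\Poi_\ell$ on $\N$, $\sum_k(k!)^\theta\,\mu(k)\le M$ for some $\theta\in(0,1]$, and
\[
K=16\,\max\Big\{1,\frac M\ell\,\exp\big(\theta\,3^{1/\theta}\big)\Big\}+\frac2\theta\,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We check the assumption of Lemma~\ref{Lem:Criterion} and apply Theorem~\ref{Thm:Improved}.

In case (i), let $c=\|F\|_{\mathrm L^2(\pi)}\ge1$ and $s=\int_\X v^2\,d\lambda$. We have $\prod_{x\in\omega}(1+v(x))=e^{\int v\,d\lambda}\,G_{1+v}(\omega)$, and $\int I_1(v)\,d\mu=0$ because $\mu$ is centred. By~\eqref{Chaos},
\[
\int_\Omega G_{1+v}\,d\mu\le1+c\,\sqrt{e^s-1-s}\le1+c\,(e^s-1)\le e^{c\,s}\,,
\]
so we can take $q=0$.

In case (ii), let $g(z)=\sum_kz^k\,\mu(k)$. From $z^{k/\theta}/k!\le\exp(z^{1/\theta})$ we get $g(z)\le M\exp(\theta\,z^{1/\theta})$ for $z\ge0$. If $|v|\le1$, then
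\[
\log g(1+v)\le g(1+v)-1\le\ell\,v+\tfrac12\,g''(2)\,v^2\le\ell\,v+g(3)\,v^2\,.
\]
If $v\ge1$, then $\log g(1+v)\le\log M+(1+v)^{1/\theta}\le M\,v^2\,(1+v)^{1/\theta}$. We can thus take $q=1/\theta$ and $c=\max\{1,M\exp(\theta\,3^{1/\theta})/\ell\}$.
\end{proof}

The growth of the weight in (ii) cannot be relaxed.

\begin{proposition}
Let $\pi=\Poi_\ell$ and let $\psi:\N\to[0,\infty)$ satisfy $\psi(k)=o(k\log k)$. There are centred laws $\mu_n=F_n\,\pi$ with $F_n\in\Dom$ such that $\sup_n\sum_ke^{\psi(k)}\,\mu_n(k)<\infty$ and $\I[F_n]/\E[F_n]\to1$.
\end{proposition}

\begin{proof}
Let $\nu_n$ be the binomial law with parameters $n$ and $1/2$. Its deficit does not depend on the reference intensity. Taking this intensity equal to $n$, we see that the deficit is at most $\sum_k\nu_n(k)\,\varphi(n-k|n)\le n$. Define $\varepsilon$ by $\log(1/\varepsilon)=n+\max_{k\le n}\psi(k)=o(n\log n)$. For large $n$, there is $a\in(0,\ell)$ such that $\mu_n:=(1-\varepsilon)\,\Poi_a+\varepsilon\,\nu_n$ has mean $\ell$. Then
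\[
\sum_ke^{\psi(k)}\,\mu_n(k)\le1+\sum_ke^{\psi(k)}\,\frac{\ell^k}{k!}<\infty\,.
\]
By~\eqref{Mix} and Lemma~\ref{Lem:Pyth}, $\delta[F_n]\le\varepsilon\,n+\sbin(\varepsilon)=o(\varepsilon\,n\log n)$, whereas
\[
\E[F_n]\ge\varepsilon\,\varphi(n/2\,|\ell)-\sbin(\varepsilon)\sim\tfrac12\,\varepsilon\,n\log n\,.\qedhere
\]
\end{proof}

\subsection{Stability for the decay of the entropy}

With the notation of Section~\ref{Sec:Thin}, the integrated form of~\eqref{W} is $\HH(\mu_t|\pi_t)\le t\,\HH(\mu|\pi)$. The quantity
\[
\J[F]:=\mathsf e(1)-2\,\mathsf e(1/2)
\]
is the mutual information between the two halves of a sample of $\mu$ which is split by fair coin tosses. Independence of the halves characterizes Poisson laws, by results of P.~A.~P.~Moran~\cite{Moran} and K.-H.~Fichtner~\cite{Fichtner}. Our last result makes this characterization quantitative. It does not require $\I[F]<\infty$, because thinning makes the entropy production finite: we apply Theorem~\ref{Thm:Cox} at $t=1/2$ and carry the decomposition back to $t=1$.

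\begin{theorem}\label{Thm:Thin}
If $F$ is a probability density with $\E[F]<\infty$, then
\[
\J[F]\ge\frac15\,\log\frac1{1-\dd[F]^2}\,,
\]
and for any $t\in(0,1)$,
\[
t\,\HH(\mu|\pi)-\HH(\mu_t|\pi_t)\ge\tfrac15\,\min\{t,1-t\}\;\dd[F]^2\,.
\]
\end{theorem}

\begin{proof}
Write $\J=\J[F]$. On $(\X,\lambda/2)$, the deficit of $F_{1/2}$ is $\frac12\,\mathsf g(1/2)-\mathsf e(1/2)$, which is at most $\J$ by Lemma~\ref{Lem:Flow}. Theorem~\ref{Thm:Cox} gives a decomposition $\nu_U$ of $\mu_{1/2}$, with intensities $\sigma_U\,\lambda/2$. By~\eqref{Decomp},~\eqref{Chain} and Lemma~\ref{Lem:Pyth}, it satisfies
\[
\iota:=\Ex\,\HH(\nu_U|\mu_{1/2})\le\J\quad\mbox{and}\quad\tfrac12\,\Ex\,\Phi(\sigma_U)\ge\mathsf e(1/2)+\iota-\J-\varepsilon\,.
\]
Let $Y$ have conditional law $\nu_U$ given $U$, so that $\iota$ is the mutual information of $U$ and $Y$.

Let $P=\pi_{1/2}^{\otimes2}$, and let $(X_1,X_2)$ have law $\hat\mu=F(z_1+z_2)\,P$. Given $(X_1,X_2)$, we draw $V_1$ and $V_2$ independently, $V_i$ having the conditional law of $U$ given $Y=X_i$. Each pair $(V_i,X_i)$ has the law of $(U,Y)$. Let $\hat\mu_V$ be the conditional law of $(X_1,X_2)$ given $V=(V_1,V_2)$. The mutual information of $V$ and $(X_1,X_2)$ equals $2\,\iota$ minus that of $V_1$ and $V_2$. Hence
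\[
\Ex\,\HH(\hat\mu_V|\hat\mu)\le2\,\iota\le2\,\J\,.
\]
If $\rho_V^i\,\lambda/2$ is the intensity of $X_i$ given $V$, then $\Ex[\rho_V^i|V_i]=\sigma_{V_i}$, and therefore $\Ex\,\Phi(\rho_V^i)\ge\Ex\,\Phi(\sigma_U)$. With $P_V=\pi_{\rho_V^1/2}\otimes\pi_{\rho_V^2/2}$, we deduce from~\eqref{Chain} and Lemma~\ref{Lem:Pyth} that
\[
\Ex\,\HH(\hat\mu_V|P_V)\le\mathsf e(1)+2\,\iota-\Ex\,\Phi(\sigma_U)\le3\,\J+2\,\varepsilon\,.
\]
After summing the two coordinates, we apply Lemma~\ref{Lem:Back} with $\alpha=1/2$ and let $\varepsilon\to0$. This gives $1-\dd[F]^2\ge e^{-5\J}$, which is the first inequality.

By Lemma~\ref{Lem:Flow}, the function $t\mapsto t\,\mathsf e(1)-\mathsf e(t)$ is concave. It vanishes at $0$ and $1$ and equals $\J/2$ at $1/2$. It is thus at least $\min\{t,1-t\}\,\J$, and the second inequality follows.
\end{proof}

\end{document}
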